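\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Szab\'o's spectral sequence and Conway mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that mutant link diagrams have isomorphic filtered Szab\'o complexes. Hence every page of Szab\'o's geometric spectral sequence is a mutation invariant, as conjectured by Seed. We also prove Seed's conjecture that the spectral sequence agrees with its mirror version. Both results hold for the Sarkar--Seed--Szab\'o complex over $\bF_2[H,W]$, which moreover splits into two copies of its reduced version. The proofs rest on a lift of Szab\'o's complex to a Laurent polynomial ring, where it is determined by the edges and the ladybug squares of the hypercube.
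\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh} with coefficients in $\bF=\bZ/2\bZ$ is the second page of a spectral sequence computing the Heegaard Floer homology of the branched double cover \cite{OS}. Szab\'o \cite{Sz} found a combinatorial counterpart, the \emph{geometric spectral sequence} $E^k(L)$, by attaching explicit maps to faces of all dimensions in the hypercube of resolutions. Sarkar, Seed and Szab\'o \cite{SSS} then combined it with Bar-Natan's deformation. They associate to a diagram $D$ a bigraded complex $C(D)$ over $\bF[H,W]$ whose homotopy type is a link invariant. Setting $H=0$ and $W=1$ gives back Szab\'o's filtered complex.

On the basis of extensive computations, Seed \cite{Se} conjectured in 2011 the following four properties of the pages $E^k$, for $k\geq2$:
\begin{enumerate}[label=(\arabic*)]
\item the reduced pages $\widetilde E^k(L)$ do not depend on the marked component;
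\item $E^k(L)\cong\widetilde E^k(L)\{-1\}\oplus\widetilde E^k(L)\{1\}$ (\emph{twin arrows});
\item the pages of a knot are invariant under Conway mutation;
\item the pages do not change if Szab\'o's rules are replaced by their mirror images.
\end{enumerate}
Khovanov homology over $\bF$ is mutation invariant \cite{Bl,We}. The difficulty with the higher pages is that Szab\'o's rules depend on how circles and arcs sit in the sphere, and mutation does not preserve this.

The closest earlier work is a preprint of Saltz \cite{Sa}, which builds on work of Lambert-Cole \cite{LC}. It gives arguments for (1) and (2), and for the mutation invariance of the homology groups of Szab\'o's complex. It explicitly leaves open both the invariance of the chain homotopy type and conjecture (4). In this article we settle these two problems, and we do so over $\bF[H,W]$. We make no use of \cite{Sa,LC}.

\begin{bigtheorem}\label{thm:mutation}
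If two link diagrams $D$ and $D'$ differ by a Conway mutation, then $C(D)$ and $C(D')$ are isomorphic as bigraded complexes over $\bF[H,W]$, and so are their reduced versions. In particular, mutant links have isomorphic geometric spectral sequences, including gradings and differentials.
\end{bigtheorem}

The mutation need not preserve components. Orientations are discussed in Section~\ref{sec:mutation}. Now write $C^{\mathrm m}(D)$ for the complex defined by the mirror rules.

\begin{bigtheorem}\label{thm:mirror}
For every diagram $D$, there is a bigraded isomorphism $C(D)\cong C^{\mathrm m}(D)$ that reduces to the identity of the Khovanov complex modulo $(H,W)$. The reduced versions are isomorphic as well.
\end{bigtheorem}

The same method extends (1) and (2) to the Sarkar--Seed--Szab\'o complex.

\begin{bigtheorem}\label{thm:twin}
The reduced complex $\widetilde C(D,P)$ is independent of the basepoint $P$ up to isomorphism, and $C(D)\cong\widetilde C(D,P)\{-1\}\oplus\widetilde C(D,P)\{1\}$.
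\end{bigtheorem}

At $H=0$ this is the statement treated in \cite{Sa}. The splitting is due to Wigderson \cite{Wi} at $W=0$, and to Shumakovitch \cite{Sh} at $H=W=0$.

\begin{remark}[the flip symmetry]
Turning a diagram over exchanges Szab\'o's rules with their mirror images. Together with Reidemeister invariance, this observation already gives an abstract isomorphism of pages as in (4). Theorem~\ref{thm:mirror} says more, as it controls the isomorphism on the Khovanov complex. The map induced by the flip on Khovanov homology is studied in \cite{CY}.
\end{remark}

\begin{remark}[related techniques]
Twisting the Khovanov differential by weighted basepoints is due to Roberts \cite{Ro} and Jaeger \cite{Ja}. Maps associated to a single basepoint in Szab\'o's complex appear in \cite{Sz,Se}. Proving mutation invariance by a linear change of variables in an exterior algebra is Bloom's idea \cite{Bl}. Ladybugs are the exceptional squares in the sign assignments of \cite{ORS} and in the face-by-face comparison of hypercubes in \cite{SV}. Their chirality is the ladybug matching of \cite{LS}.
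\end{remark}

\subsection{Extended summary}

Let $A$ be the lattice of integer labellings of the segments of $D$ whose alternating sum around each crossing is zero. The circles of a resolution $I$ span a sublattice $A_I$. In Section~\ref{sec:twisted} we lift Szab\'o's complex to the group ring $\bF[A]$, in such a way that the vertex $I$ carries a free resolution of $\bF[A/A_I]$.

Few $\Ext$ groups between these modules are non-zero in low degrees. As a result, the only obstructions to building a chain map between two such lifts sit on edges and on ladybugs. We compute them and find that they only depend on $A$ and on two linear forms attached to each crossing (Section~\ref{sec:comparison}). In short:
\begin{quote}
\textsc{Slogan:} \emph{Szab\'o's complex only sees the lattice of a diagram.}
\end{quote}
Each of the three theorems then comes from an explicit isomorphism of lattices (Section~\ref{sec:proofs}).

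\section{A twisted Szab\'o complex}\label{sec:twisted}

Section~\ref{sec:review} lists what we use from \cite{Sz,SSS}, and Section~\ref{sec:lattice} introduces the lattice. The lift is defined in Section~\ref{sec:lift} and computed on low-dimensional faces in Section~\ref{sec:local}.

\subsection{Review of the Sarkar--Seed--Szab\'o complex}\label{sec:review}

Let $D\subset S^2$ be an oriented link diagram with $n_+$ positive and $n_-$ negative crossings. Each crossing has a surgery arc joining the two strands of its $0$-resolution. We fix an orientation of each arc, and a checkerboard colouring of $D$. If $I$ is a resolution with $n_I$ circles, we set
\[
V_I=\bF[x_c : c\text{ a circle of }I]/(x_c^2),\qquad V=\bigoplus_I V_I .
\]
A monomial $a\in V_I$ of length $|a|$ has homological degree $|I|-n_-$ and quantum degree $n_I-2|a|+|I|+n_+-2n_-$. We think of $a$ as labelling each circle by $1$ or $x$.

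A \emph{configuration} of dimension $k$ consists of disjoint circles in $S^2$, the \emph{starting circles}, and $k$ disjoint oriented arcs that meet them exactly at their endpoints. Surgery along all arcs gives the \emph{ending circles}. Circles that meet no arc are \emph{passive}, and the rest of the configuration is its \emph{active part}. A face $I\leq J$ of the hypercube gives a configuration $\cC(I,J)$. We write $m(\cC)$, or $m(I,J)$, for the number of merges among the $k$ surgeries, which does not depend on their order.

A \emph{leaf} is a starting circle that contains exactly one endpoint of an arc. A \emph{ladybug} is a configuration whose active part is one circle with two arcs whose endpoints alternate.

Szab\'o assigns to each configuration $\cC$ a linear map $F_\cC$ from the space of the starting circles to that of the ending circles. We set $F_\cC=0$ in dimension zero. The following properties are read off from the definitions in \cite[Sections~2--4]{Sz}.
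\begin{enumerate}[label=(S\arabic*)]
\item The map $F_\cC$ is the map of the active part, tensored with the identity on passive circles. It is natural under orientation-preserving diffeomorphisms of $S^2$, and it is zero if the active part is disconnected. In dimension one it is Khovanov's merge or split.
\item If a monomial $b$ occurs in $F_\cC(a)$, then $|b|-|a|=1-m(\cC)$. If moreover $a$ labels the starting circle through some point by $x$, then $b$ labels the ending circle through that point by $x$.
\item Suppose that $\cC$ has dimension at least two and contains a leaf. Then $F_\cC=0$ unless $\cC$ is \emph{of type $E$}, since the other contributing types have no leaves. Being of type $E$ is a condition on each pair of arcs. It is satisfied by two arcs that point from two leaves to a third circle and lie on the same side of it.

A configuration of type $E$ has a \emph{central} starting circle, which meets all arcs, and a central ending circle, which meets all dual arcs. On the active part, $F_\cC$ sends the product of the variables of the non-central starting circles to the variable of the central ending circle. It kills all other monomials.
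\item If $\cC$ is a ladybug, then $F_\cC=\epsilon\cdot\mathrm{id}$ for some $\epsilon\in\bF$. Reversing one arc changes $\epsilon$ to $\epsilon+1$. These are Szab\'o's types $8$ and $16$.
\end{enumerate}

A connected labelled configuration of dimension $k\geq1$ is a \emph{tree} if it has $k+1$ starting circles and one ending circle, all labelled $x$. It is a \emph{dual tree} if it has one starting circle and $k+1$ ending circles, all labelled $1$. Following \cite{SSS}, let the coefficient of $b$ in $G_\cC(a)$ be $1$ if $a$ and $b$ agree on passive circles and each active component is a tree or a dual tree, and $0$ otherwise. In dimension zero, $G_\cC$ is the identity.

Summing $F_{\cC(I,J)}$ and $G_{\cC(I,J)}$ over all faces gives endomorphisms $d$ and $G$ of $V$. (The perturbation in \cite{SSS} is $G+1$.) It is proved in \cite{Sz,SSS} that
\begin{equation}\label{eq:relations}
d^2=0,\qquad dG=Gd,\qquad G^2=1.
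\end{equation}
Every configuration is a face of some diagram, so these identities may be applied to any configuration.

Let $d_k$ and $G_k$ be the contributions of the $k$-dimensional faces. The Sarkar--Seed--Szab\'o complex is
\[
C(D)=\Big(V\otimes\bF[H,W],\ \sum_{k\geq1}W^{k-1}(d_k+HG_k)\Big),
\]
where $H$ and $W$ have bidegrees $(0,-2)$ and $(-1,-2)$. Szab\'o's complex is $(V,d)$, filtered by the homological degree. Given a basepoint $P$ on $D$, the monomials that label the circle through $P$ by $x$ span a subcomplex $C_P$. The reduced complex is its quantum shift $\widetilde C(D,P)=C_P\{1\}$. Finally, $C^{\mathrm m}(D)$ is obtained by reversing the orientation of $S^2$ in each configuration.

\subsection{The lattice of a diagram}\label{sec:lattice}

The \emph{segments} of $D$ are the components of its projection with the crossings removed. Let $\mathcal E$ be the set of segments. Draw a crossing $e$ so that its $0$-resolution consists of two horizontal strands and its arc points upwards. For $\theta\in\bZ^{\mathcal E}$, denote by $\theta_{NW},\theta_{NE},\theta_{SW},\theta_{SE}$ the values on the four segments at $e$.

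\begin{definition}
The \emph{lattice} of $D$ is
\[
A=A(D)=\{\theta\in\bZ^{\mathcal E}\mid \theta_{NW}+\theta_{SE}=\theta_{NE}+\theta_{SW}\text{ at each crossing}\}.
\]
Each crossing $e$ defines two linear forms on $A$:
\[
\xi_e(\theta)=\theta_{NE}-\theta_{NW},\qquad \eta_e(\theta)=\theta_{NE}-\theta_{SE}.
\]
\end{definition}

Reversing the arc at $e$ negates both forms. We identify a circle of a resolution with the indicator function of its segments. The circles of $I$ then form a basis of
\[
A_I=\{\theta\in A\mid \xi_e(\theta)=0\text{ if }I_e=0,\text{ and }\eta_e(\theta)=0\text{ if }I_e=1\}.
\]
Their sum is the constant function $\one$. Both $A\subset\bZ^{\mathcal E}$ and $A_I\subset A$ are kernels of maps to free abelian groups, so they are direct summands.

Let $R=\bF[A]$ be the group ring, with basis $s^\theta$ for $\theta\in A$, and let $\fm$ be its augmentation ideal. We set
\[
R_I=\bF[A/A_I]=R/\fp_I .
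\]
The prime ideal $\fp_I$ is generated by the regular sequence $(1+s^c)_c$, where $c$ runs over the circles of $I$. We also identify
\begin{equation}\label{eq:wedge}
V_I\cong\textstyle\bigwedge(A_I\otimes\bF),\qquad \prod_{c\notin\Gamma}x_c\ \longleftrightarrow\ \bigwedge_{c\in\Gamma}c .
\end{equation}

\subsection{Twisting with leaves}\label{sec:lift}

Let $S\subset\mathcal E$. For a face $\cC=\cC(I,J)$, build a configuration $\cC^S$ as follows. For each $i\in S$, add a small circle $\ell_i$ on the black side of the segment $i$, and a short arc pointing from $\ell_i$ to that segment. The ending circles of $\cC^S$ correspond to those of $\cC$. Define $F^S\colon V\to V$ as the sum, over all faces $I\leq J$, of the maps
\[
V_I\to V_J,\qquad a\mapsto F_{\cC(I,J)^S}\Big(a\prod_{i\in S}x_{\ell_i}\Big).
\]
In particular $F^\emptyset=d$. Define $G^S$ in the same way.

Let $P_i$ be the projection onto the span of the monomials that label the circle through $i$ by $x$, and set $P_S=\prod_{i\in S}P_i$.

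\begin{lemma}\label{lem:leaves}
For $i\in S$ we have $P_iF^S=F^S$ and $F^SP_i=0$. Moreover, $G$ commutes with each $P_i$, and $G^S=GP_S$.
\end{lemma}

\begin{proof}
The first identity is (S2) for a point of $\ell_i$. For the second, in dimension one we merge two circles labelled $x$. In higher dimensions, the circle through $i$ has to be the central circle in (S3), and so has to be labelled $1$.

Trees and dual trees do not change the label seen by any segment, so $G$ commutes with $P_i$. Attaching a leaf labelled $x$ to a tree, or to a passive circle labelled $x$, gives a tree. Attaching it to a circle labelled $1$ gives neither a tree nor a dual tree. Conversely, removing a leaf from a tree leaves a tree or a passive circle labelled $x$. This proves the last identity.
\end{proof}

Work first over $\bF[\bZ^{\mathcal E}]=\bF[s_i^{\pm1}]$, and let $\iota$ be the involution $s_i\mapsto s_i^{-1}$ of the coefficients. Put $w_i=1+s_i$ and $w^S=\prod_{i\in S}w_i$, and define
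\[
\delta=\sum_{S\subset\mathcal E}w^SF^S,\qquad M=\prod_{i\in\mathcal E}(1+w_iP_i),\qquad \tau=GM\iota .
\]

\begin{proposition}\label{prop:twisted}
We have $\delta^2=0$, $\delta\tau=\tau\delta$ and $\tau^2=1$.
\end{proposition}

\begin{proof}
Fix $U\subset\mathcal E$, and apply \eqref{eq:relations} to the configurations $\cC(I,J)^U$ with all added leaves labelled $x$. This gives
\[
\sum_{S\sqcup S'=U}F^{S'}F^S=0,\qquad
\sum_{S\sqcup S'=U}F^{S'}GP_S=\sum_{S\sqcup S'=U}GP_{S'}F^S .
\]
Multiply by $w^U$ and sum over $U$. By Lemma~\ref{lem:leaves}, both $F^{S'}F^S$ and $F^{S'}GP_S$ vanish when $S$ meets $S'$. So the first identity becomes $\delta^2=0$, and the left-hand side of the second becomes $\delta GM$. For $i\in S$, the factor $1+w_iP_i$ acts as $s_i$ on the image of $F^S$. Since $w_i/s_i=\iota(w_i)$, the right-hand side becomes
\[
G\sum_S w^S\prod_{i\notin S}(1+w_iP_i)\,F^S=GM\sum_S\iota(w^S)F^S=GM\,\iota\delta\iota .
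\]
Hence $\delta\tau=\tau\delta$. Finally, $G$ commutes with $M$ and $\iota$, and $\iota M\iota=M^{-1}$. So $\tau^2=G^2=1$.
\end{proof}

\begin{definition}
Choose a retraction $\bZ^{\mathcal E}\to A$. Changing coefficients along the induced ring map gives the \emph{twisted complex} $K=(V\otimes R,\delta)$, together with a semilinear involution $\tau$.
\end{definition}

Modulo $\fm$, the maps $\delta$ and $\tau$ reduce to $d$ and $G$. We write $K_I=V_I\otimes R$, and $\delta_{IJ}\colon K_I\to K_J$ for the components of $\delta$.

We give a monomial $a\in V_I$ the \emph{degree} $|a|+m(0,I)$, where $0$ is the all-zero resolution. Each added leaf increases both $|a|$ and $m$ by one. So by (S2), $\delta$ has degree $1$. The map $\tau$ has degree $0$. Up to a constant that only depends on $n_0$ and $n_+$, the degree equals the homological degree minus half the quantum degree.

\subsection{Local analysis}\label{sec:local}

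The formulas below only involve elements $s^c$ where $c$ is a circle. They are therefore independent of the retraction.

\subsubsection{Vertices}

By (S1) and (S3), a set $S$ contributes to $\delta_{II}$ exactly when it is non-empty and lies on a single circle $c$. It then contributes multiplication by $w^Sx_c$. Since $\sum_{\emptyset\neq S\subset c}w^S=1+s^c$, we get
\[
\delta_{II}=\sum_c(1+s^c)\,x_c .
\]
Thus $K_I$ is the Koszul complex of a regular sequence, and it is a free resolution of $R_I$. Its top term is $Rz_I$, where $z_I=\prod_cx_c$. We write $[rz_I]\in R_I$ for the class of $r$.

\subsubsection{Edges}

\begin{lemma}\label{lem:edges}
Let $(I,J)$ be an edge of the hypercube.
\begin{enumerate}[label=(\roman*)]
\item If it is a split, then $\delta_{IJ}z_I=z_J$.
\item If it is a merge, then one of the two merging circles, say $c$, has the following property. For all $t\in K_I$ of degree one less than $z_I$,
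\begin{equation}\label{eq:merge}
\delta_{II}t=rz_I\quad\Longrightarrow\quad(1+s^c)\,[\delta_{IJ}t]=r\ \text{ in }R_J .
\end{equation}
Whether $c$ lies at the head or at the tail of the arc only depends on the colour of the region containing the arc.
\end{enumerate}
\end{lemma}

We call $c$ the \emph{marked circle} of the merge.

\begin{proof}
Only $S=\emptyset$ acts non-trivially on $z_I$, by Lemma~\ref{lem:leaves}. This gives (i).

For (ii), let $c_1$ and $c_2$ merge into $y$. By (S1) and (S3), a non-empty set $S$ can only contribute if it lies on $c_1$ or on $c_2$. For $S\subset c_j$, whether the configuration is of type $E$ does not depend on $S$. By naturality, it only depends on the colour of the arc and on whether the arc points to $c_j$. So on the active part,
\[
1\mapsto1,\qquad x_{c_1}\mapsto\beta_2x_y,\qquad x_{c_2}\mapsto\beta_1x_y,\qquad x_{c_1}x_{c_2}\mapsto0,
\]
with $\beta_j\in\{1,s^{c_j}\}$. The coefficient of $x_y$ in $\delta^2(1)=0$ gives
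\[
\beta_2(1+s^{c_1})+\beta_1(1+s^{c_2})=1+s^{c_1+c_2}.
\]
Hence exactly one $\beta_j$ equals $1$. Say $\beta_1=1$, and take $c=c_1$.

It suffices to check \eqref{eq:merge} on the basis elements $t=z_I/x_b$, for which $r=1+s^b$. The class $[\delta_{IJ}t]$ is $1$ if $b=c_1$, it is $s^{c_2}$ if $b=c_2$, and it is $0$ if $b$ is passive. In $R_J$ we have $s^{c_1}s^{c_2}=1$, and $s^b=1$ for passive $b$. So the formula holds in all three cases.
\end{proof}

We will repeatedly use the following identity, valid in characteristic two:
\begin{equation}\label{eq:inverse}
\frac1{1+s^{\theta}}+\frac1{1+s^{-\theta}}=1 .
\end{equation}

\subsubsection{Ladybugs}

Let $(I,L)$ be a ladybug square with arcs $e$ and $f$. Let $J_e$ and $J_f$ be the intermediate resolutions, obtained by splitting along $e$ and along $f$. We have $A_I=A_L$. Both $A_{J_e}/A_I$ and $A_{J_f}/A_I$ are infinite cyclic, and their two generators are the classes of the two new circles.

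After localizing at $\fp_I$, the complexes $K_{J_e}$ and $K_{J_f}$ become acyclic. So for $J\in\{J_e,J_f\}$ we can choose $t_J$ in the localization with $\delta_{JJ}t_J=\delta_{IJ}z_I$.

\begin{definition}
The \emph{ladybug function} of $(I,L)$ is
\[
\lambda=\Big[\delta_{IL}z_I+\sum_{J\in\{J_e,J_f\}}\delta_{JL}t_J\Big]\in\operatorname{Frac}(R_I).
\]
\end{definition}

\begin{proposition}\label{prop:ladybug}
There is a sign $\kappa\in\{\pm1\}$, the same for all ladybugs in all diagrams, such that
\[
\lambda=\frac1{1+s^{a}}+\frac1{1+s^{b}}
\]
whenever $a$ and $b$ are generators of $A_{J_e}/A_I$ and $A_{J_f}/A_I$ with $\xi_e(a)\,\eta_e(b)=\kappa$.
\end{proposition}

\begin{proof}
Only $S=\emptyset$ contributes to $\delta_{IL}z_I$, which therefore equals $\epsilon z_L$ with $\epsilon$ as in (S4). Let $a_0$ and $b_0$ be the marked circles of the merges $(J_e,L)$ and $(J_f,L)$. By Lemma~\ref{lem:edges}, for any choice of the $t_J$,
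\[
\lambda=\epsilon+\frac1{1+s^{a_0}}+\frac1{1+s^{b_0}} .
\]
Reversing one arc changes $\epsilon$, and it replaces one marked circle by the other circle of its merge. By \eqref{eq:inverse}, these two changes cancel. So $\lambda$ does not depend on the orientations of the arcs.

Using \eqref{eq:inverse} to absorb $\epsilon$, we can write $\lambda=(1+s^a)^{-1}+(1+s^b)^{-1}$, where $a$ and $b$ are new circles of $J_e$ and $J_f$. The pair $(a,b)$ is unique up to replacing both circles by their complements.

The endpoints of the arcs cut the active circle of $I$ into four quarters. Each quarter is the common part of exactly one pair $(a,b)$, and opposite quarters give complementary pairs. Hence $\lambda$ selects two opposite quarters. There are two possibilities: the \emph{right pair}, reached by following either arc to an endpoint and turning right, and the \emph{left pair}.

The active parts of any two ladybugs, with unoriented arcs, are related by an orientation-preserving diffeomorphism of $S^2$ that matches the black sides. By (S1) and Lemma~\ref{lem:edges}, such a diffeomorphism respects $\epsilon$ and the marked circles once the orientations of the arcs are transported. So either all ladybugs select the right pair, or all select the left pair.

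It remains to express this in terms of $\xi_e$ and $\eta_e$. Both forms vanish on $A_I=A_L$. The north-east segment at $e$ lies in a quarter of the right pair. The corresponding circle $a$ contains this segment but not the north-west one, so $\xi_e(a)=1$. The corresponding circle $b$ contains it but not the south-east one, so $\eta_e(b)=1$. Thus the right pair is characterized by $\xi_e(a)\eta_e(b)=1$, and the left pair by $\xi_e(a)\eta_e(b)=-1$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\begin{definition}
An \emph{equivalence} from $D$ to $D'$ is an identification of their sets of crossings, together with an isomorphism $\alpha\colon A(D)\to A(D')$ such that
\[
(\xi_e'\circ\alpha,\ \eta_e'\circ\alpha)=\pm(\xi_e,\eta_e)
\]
for each crossing $e$. The sign may depend on $e$.
\end{definition}

An equivalence maps $A_I$ onto $A'_I$ for each $I$. Through \eqref{eq:wedge}, it induces an isomorphism $\bigwedge\alpha\colon V\to V'$.

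\begin{theorem}\label{thm:comparison}
Let $\alpha$ be an equivalence between diagrams with the same $n_+$ and $n_-$. There is an isomorphism of bigraded complexes $\Psi\colon C(D)\to C(D')$ that equals $\bigwedge\alpha$ modulo $(H,W)$.
\end{theorem}

The proof has three steps:
\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:vanishing} bounds the degrees in which a face can carry an obstruction.
\item Section~\ref{sec:chainmap} builds a chain map between the twisted complexes.
\item Section~\ref{sec:equivariance} makes it compatible with $\tau$ and specializes the coefficients.
\end{enumerate}
Throughout, we use $\alpha$ to identify the two lattices. The twisted complexes $K$ and $K'$ are then complexes over the same ring $R$. Both $K_I$ and $K'_I$ resolve $R_I$, and they do so in the same degree, since $n_I$ is the rank of $A_I$.

\subsection{A vanishing lemma}\label{sec:vanishing}

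Let $(I,J)$ be a face of dimension $k$. Let $\rho$ be the number of components of $\cC(I,J)$, passive circles included. This is the rank of $A_I\cap A_J$. The saddle cobordism of the face has total genus
\[
g=\tfrac12(k+2\rho-n_I-n_J).
\]
Since $\rho\leq n_I$ and $\rho\leq n_J$, we have $0\leq g\leq k/2$. The faces with $(k,g)=(2,1)$ are exactly the ladybugs. All these numbers are determined by the lattices, so they agree for $D$ and $D'$.

\begin{lemma}\label{lem:vanishing}
The complex $\Hom_R(K_I,K'_J)$ has no cohomology in degrees $j<k-g$.
\end{lemma}

\begin{proof}
Let $m=m(I,J)=\frac12(k+n_I-n_J)$. The degree of $z'_J$ exceeds that of $z_I$ by $n_J-n_I+m=k-m$. Hence
\[
H^j\Hom_R(K_I,K'_J)=\Ext_R^{\,j-k+m}(R_I,R_J).
\]
By Rees's theorem \cite[Theorem~1.2.5]{BH}, $\Ext^i_R(R/\fp_I,R_J)$ vanishes whenever $\fp_I$ contains an $R_J$-regular sequence of length greater than $i$. The ring $R_J$ is a Laurent polynomial ring, hence Cohen--Macaulay. So the maximal length of such a sequence is the height of $\fp_IR_J$. The quotient by this ideal is $\bF[A/(A_I+A_J)]$, so the height is $n_I-\rho=m-g$. The group therefore vanishes for $j-k+m<m-g$.
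\end{proof}

\subsection{A chain map between twisted complexes}\label{sec:chainmap}

Let $\cH=\bigoplus_{I\leq J}\Hom_R(K_I,K'_J)$, with differential $\partial\Phi=\delta'\Phi+\Phi\delta$.

\begin{proposition}\label{prop:chainmap}
There is a cocycle $\Phi\in\cH$ of degree $0$ such that each $\Phi_{II}$ induces the identity of $R_I$ and reduces to $\bigwedge\alpha$ modulo $\fm$.
\end{proposition}

\begin{proof}
We proceed by induction on the dimension of faces.

\smallskip\noindent\emph{Vertices.} The circles $c$ of $I$ in $D$ and the circles $c'$ of $I$ in $D'$ are two bases of $A_I$. So we can write
\[
1+s^c=\sum_{c'}B_{c'c}\,(1+s^{c'}),\qquad B_{c'c}\in R.
\]
View $K_I$ and $K'_I$ as exterior algebras as in \eqref{eq:wedge}. Then $\Phi_{II}=\bigwedge B$ is a map of Koszul complexes, and it sends $z_I$ to $z'_I$. The assignment $\theta\mapsto1+s^\theta$ is an isomorphism $A\otimes\bF\cong\fm/\fm^2$, and the $c'$ are linearly independent in $A\otimes\bF$. Hence $B$ reduces modulo $\fm$ to the change-of-basis matrix, as required.

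\smallskip
Now let $(I,L)$ have dimension $k\geq1$. Suppose that $\Phi$ is defined on all faces of smaller dimension and that $\partial\Phi$ vanishes on them. Set
\[
o=\sum_{I\leq J<L}\delta'_{JL}\Phi_{IJ}+\sum_{I<J\leq L}\Phi_{JL}\delta_{IJ}.
\]
It follows from $\partial^2=0$ that $o$ is a cocycle of degree $1$ in $\Hom_R(K_I,K'_L)$. We can define $\Phi_{IL}$ precisely when $o$ is a coboundary. By Lemma~\ref{lem:vanishing}, this is automatic unless $k-g\leq1$, that is, unless the face is an edge or a ladybug.

\smallskip\noindent\emph{Splits.} The class of $o$ lies in $\Hom_R(R_I,R_L)$, and it is the sum of the classes of $\delta_{IL}$ and $\delta'_{IL}$. By Lemma~\ref{lem:edges}(i), both are the quotient map.

\smallskip\noindent\emph{Merges.} The class of $o$ is again the sum of the classes of $\delta_{IL}$ and $\delta'_{IL}$, now in
\[
\Ext^1_R(R_I,R_L)=\operatorname{coker}\big(R_L\to\Hom_R(\fp_I,R_L)\big).
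\]
By \eqref{eq:merge}, each of them is represented by $r\mapsto r/(1+s^c)$, where $c$ is one of the two generators of $A_I/A_L$. By \eqref{eq:inverse}, the two generators give maps that differ by $r\mapsto r$. This map is zero in the cokernel.

\smallskip\noindent\emph{Ladybugs.} The class of $o$ lies in $\Hom_R(R_I,R_L)=R_I$, where it equals $[o(z_I)]$. As $R_I$ is a domain, we may compute it after localizing at $\fp_I$. For each intermediate resolution $J$, choose $t_J$ as in the definition of $\lambda$, and put
\[
t'_J=\Phi_{JJ}t_J+\Phi_{IJ}z_I .
\]
The equation $\partial\Phi=0$ on the edge $(I,J)$ gives $\delta'_{JJ}t'_J=\delta'_{IJ}z'_I$. So the $t'_J$ can be used to compute the ladybug function $\lambda'$ of $D'$. The same equation on the edge $(J,L)$ gives
\[
\delta'_{JL}t'_J=\delta'_{JL}\Phi_{IJ}z_I+\Phi_{JL}\delta_{IJ}z_I+\Phi_{LL}\delta_{JL}t_J+\delta'_{LL}\Phi_{JL}t_J .
\]
The last term is a boundary. Summing over both $J$ and adding $\delta'_{IL}z'_I$, we find
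\[
\lambda'=[o(z_I)]+\lambda .
\]
An equivalence preserves the bilinear form $\xi_e\otimes\eta_e$. So $\lambda=\lambda'$ by Proposition~\ref{prop:ladybug}, and the class of $o$ is zero.
\end{proof}

\subsection{Compatibility with the involution}\label{sec:equivariance}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Filter $\cH$ by the dimension of faces. By Lemma~\ref{lem:vanishing}, the graded pieces have no cohomology in negative degrees, and only the vertices have cohomology in degree $0$. Hence a cocycle of $\cH$ is a coboundary if it has negative degree, or if it has degree $0$ and induces zero on each $R_I$.

By Proposition~\ref{prop:twisted}, the formula $\sigma(\Phi)=\tau'\Phi\tau$ defines an involution of $\cH$ that commutes with $\partial$. Let $\Phi_0$ be given by Proposition~\ref{prop:chainmap}. Both $\tau$ and $\tau'$ induce $s^\theta\mapsto s^{-\theta}$ on $R_I$, because $s^c=1$ there for each circle $c$. So $(1+\sigma)\Phi_0$ induces zero on each $R_I$, and it equals $\partial\Phi_1$ for some $\Phi_1$. Since $(1+\sigma)^2=0$, the element $(1+\sigma)\Phi_1$ is a cocycle of degree $-1$. Continuing in this way, we find $\Phi_n$ of degree $-n$ with
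\[
\partial\Phi_{n+1}=(1+\sigma)\Phi_n\qquad(n\geq0).
\]
They vanish for large $n$, as $K$ and $K'$ are bounded.

Let $\Psi_n\colon V\to V'$ be the reduction of $(\tau')^n\Phi_n$ modulo $\fm$. Then
\[
d'\Psi_0+\Psi_0d=0,\qquad d'\Psi_{n+1}+\Psi_{n+1}d=G'\Psi_n+\Psi_nG .
\]
In other words, $\sum_nH^n\Psi_n$ intertwines $d+H(1+G)$ with $d'+H(1+G')$.

Let $\Psi_{n,k}$ be the part of $\Psi_n$ on faces of dimension $k$. Separating the last identity according to the dimension of faces shows that
\[
\Psi=\sum_{n,k\geq0}H^nW^k\,\Psi_{n,k}
\]
is a chain map $C(D)\to C(D')$. The map $\Psi_{n,k}$ has bidegree $(k,2k+2n)$, so $\Psi$ is bigraded. Modulo $(H,W)$ it is the isomorphism $\bigwedge\alpha$. The modules involved are free of finite rank, and $H$ and $W$ have negative quantum degree. So $\Psi$ is an isomorphism by the graded Nakayama lemma.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

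It remains to exhibit three equivalences. We begin with the one behind Theorem~\ref{thm:twin}, because it also takes care of the reduced statements in the other two theorems.

\subsection{Twin arrows}

Let $\nu=\sum_c\partial/\partial x_c$ be Shumakovitch's operator on $V$ \cite{Sh}. Under \eqref{eq:wedge}, it is exterior multiplication by $\one$. It commutes with $d_1$, but in general not with $d$.

\begin{proposition}\label{prop:nu}
There is a chain map $N\colon C(D)\to C(D)$ of bidegree $(0,2)$ that equals $\nu$ modulo $(H,W)$.
\end{proposition}

\begin{proof}
Add to $D$ a small circle $u$ without crossings. This circle is always passive, so the new diagram has lattice $A(D)\oplus\bZ u$ and complex $C(D)\otimes\bF[x_u]/(x_u^2)$. All the forms $\xi_e$ and $\eta_e$ vanish on $\one\in A(D)$. Hence the map that fixes $A(D)$ and sends $u$ to $u+\one$ is an equivalence.

Let $\Psi$ be the automorphism given by Theorem~\ref{thm:comparison}, and let $N(a)$ be the coefficient of $x_u$ in $\Psi(a\otimes1)$. This is a chain map of bidegree $(0,2)$. Modulo $(H,W)$, the map $\Psi$ sends $\omega\wedge u$ to $\omega\wedge u+\omega\wedge\one$. By \eqref{eq:wedge}, this says that $N$ reduces to $\nu$.
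\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twin}]
Let $x_P$ denote multiplication by the variable of the circle through $P$. On $V$ we have $\nu^2=0$, $x_P^2=0$ and $\nu x_P+x_P\nu=1$. It follows that
\[
V=x_PV\oplus\ker\nu
\]
and that $\nu$ maps $x_PV$ isomorphically onto $\ker\nu$. For any basepoints $P$ and $Q$, the chain maps
\[
C_P\oplus C_P\{2\}\to C(D),\quad(a,b)\mapsto a+N(b),
\qquad\text{and}\qquad
N\colon C_P\{2\}\to C(D)/C_Q
\]
are therefore isomorphisms modulo $(H,W)$. By the graded Nakayama lemma, they are isomorphisms. The first one is the required splitting. The target of the second does not depend on $P$, which gives independence of the basepoint.
\end{proof}

\begin{lemma}\label{lem:reduced}
In the setting of Theorem~\ref{thm:comparison}, suppose that $\alpha(\one)=\one$. Then the reduced complexes of $D$ and $D'$ are isomorphic.
\end{lemma}

\begin{proof}
The map $\bigwedge\alpha$ commutes with $\nu$, so it identifies the two kernels of $\nu$. As in the previous proof, $\Psi\circ N$ then induces an isomorphism $C_P\{2\}\to C(D')/C'_Q$. The target is isomorphic to $C'_Q\{2\}$.
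\end{proof}

\subsection{Mutation}\label{sec:mutation}

Let $\Delta\subset S^2$ be a disk whose boundary meets $D$ transversely in four points. We place these points at the north-east, north-west, south-east and south-west. A \emph{Conway mutation} rotates the tangle over $\Delta$ by a half turn about one of the three coordinate axes. Any two mutant links have diagrams related in this way.

The rotation sends the two incoming ends either to themselves or to the two outgoing ends. In the second case we reverse all strands of the tangle. This orients the mutant $D'$, and each crossing keeps its sign.

We describe the equivalence in terms of regions.

\begin{lemma}\label{lem:regions}
Let $\Sigma$ be $\Delta$ or $S^2$, and let $\theta\in A$. There is an integer function $r$ on the regions of $\Sigma\setminus D$ such that the value of $\theta$ on each segment in $\Sigma$ is the sum of the values of $r$ on its two sides. The function $r$ is unique up to adding a constant on black regions and subtracting it on white regions. Conversely, the sums defined by any $r$ satisfy the relation at each crossing in $\Sigma$.
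\end{lemma}

\begin{proof}
Negate $r$ on white regions. The condition then prescribes the jump of this new function across each segment. The jumps add up to zero around a crossing exactly when the defining relation of $A$ holds there. The lemma follows because $\Sigma$ is simply connected.
\end{proof}

At a crossing $e$, the form $\xi_e$ is the difference of the values of $r$ on two opposite regions, and $\eta_e$ is the difference on the other two. So one form involves only black regions, and the other only white regions.

\begin{proof}[Proof of Theorem~\ref{thm:mutation}]
The half turn about the axis perpendicular to the diagram is the composition of the other two. By symmetry, it suffices to treat the half turn about the north--south axis. This rotation reflects $\Delta$ and exchanges overstrands with understrands. It therefore takes $0$-resolutions to $0$-resolutions. We use it to identify the crossings and to transport the oriented arcs; any other orientation of the arcs only changes the signs in the definition of an equivalence.

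Given $\theta\in A(D)$, choose $r$ on $\Delta$ as in Lemma~\ref{lem:regions}. Let $r_E$ and $r_W$ be its values along the eastern and western parts of $\partial\Delta$. These parts have the same colour, say white. Set
\[
r'=\begin{cases}r&\text{on black regions},\\ r_E+r_W-r&\text{on white regions},\end{cases}
\]
and carry $r'$ to $D'$ by the reflection. The substitution exchanges the values $r_E$ and $r_W$, and the reflection exchanges their positions. So the resulting function agrees with $r$ along $\partial\Delta$.

We can therefore define $\alpha(\theta)\in A(D')$ to be $\theta$ outside $\Delta$, and to be given by the sums of adjacent values of $r'$ inside $\Delta$. A different choice of $r$ changes $r'$ by the same constants, so $\alpha$ is well defined. It is linear, and the same construction applied to $D'$ gives its inverse. Taking $r=1$ on black regions and $r=0$ on white ones shows that $\alpha(\one)=\one$.

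At a crossing outside $\Delta$, neither form changes. At a crossing inside $\Delta$, passing from $r$ to $r'$ negates exactly one of $\xi_e$ and $\eta_e$. The reflection exchanges the left and right sides of the arc, so it negates $\xi_e$ and preserves $\eta_e$. Altogether, the pair $(\xi_e,\eta_e)$ is either preserved or negated. Hence $\alpha$ is an equivalence, and we conclude by Theorem~\ref{thm:comparison} and Lemma~\ref{lem:reduced}.

At $H=0$ and $W=1$, the isomorphism $\Psi$ and its inverse are filtered, and they preserve the degree. They therefore induce isomorphisms of bigraded complexes on every page.
\end{proof}

\subsection{The mirror rules}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Let $D'$ be obtained by reflecting all of $S^2$ and exchanging overstrands with understrands. Its configurations are the mirror images of those of $D$, and its crossings have the same signs. So $C(D')=C^{\mathrm m}(D)$.

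Given $\theta\in A(D)$, take the function $r$ of Lemma~\ref{lem:regions} on $S^2$ that vanishes on a fixed white region. Negate $r$ on all white regions, carry it to $D'$, and let $\alpha(\theta)$ be given by the sums of adjacent values. As in the previous proof, $\alpha$ is an equivalence and $\alpha(\one)=\one$. Moreover $\alpha(\theta)\equiv\theta$ modulo $2$ on each segment, so $\bigwedge\alpha$ is the identity. Theorem~\ref{thm:comparison} and Lemma~\ref{lem:reduced} complete the proof.
\end{proof}

\end{document}
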